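\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[Slope rational connectedness by descent]{Orbifold slope rational connectedness\\ by descent of differential forms}
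\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Campana proved that a smooth projective orbifold pair has no fibration with a positive-dimensional orbifold base of pseudo-effective canonical class if and only if its orbifold tangent bundle has positive minimal slope for some movable class. Both conditions are also equivalent to the vanishing of twisted orbifold tensors. We give a short proof of this theorem. If the movable class does not exist, convex separation yields subsheaves of the orbifold cotangent bundle whose determinants have a pseudo-effective positive combination. The smallest base over which these subsheaves are defined has pseudo-effective orbifold canonical class. The proof needs no induction on the dimension, no lifting of movable classes and no comparison of ramified covers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex projective manifold $X$ is rationally connected when the base of its rational quotient is a point. By \cite{GHS} and \cite{BDPP}, this happens exactly when $X$ dominates no positive-dimensional manifold with pseudo-effective canonical bundle. It can also be detected by the negativity of the cotangent bundle, in terms of either sections or slopes (\cite{CDP}, \cite{CP19}). These descriptions do not mention curves, and they make sense for orbifold pairs. Campana showed in \cite{Ca16} that they remain equivalent in that setting. The purpose of this text is to give a shorter proof of his theorem.

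\medskip

We first fix the notation needed to state it; the definitions are recalled in \S\ref{sorb} and \S\ref{squoted}. Let $(X,D)$ be a smooth projective orbifold pair of dimension $n\geq 1$, with rational coefficients in $[0,1]$. Let $\pi:Y\to X$ be any Kawamata cover adapted to $D$, with Galois group $G$. The orbifold cotangent and tangent bundles are the dual vector bundles
$$\cE:=\pi^*\Omega^1(X,D),\qquad \cT:=\pi^*T(X,D)$$
on $Y$. Square brackets denote the integral parts of their tensor powers, which are vector bundles on $X$.

\begin{theorem}[{\cite[Theorem 1.1]{Ca16}}]\label{tmain}
The following properties of $(X,D)$ are equivalent.
\begin{enumerate}
\item[1.] For every fibration $X\dashrightarrow Z$ with $\dim Z>0$, and every neat model of it, the canonical class $K_Z+D_Z$ of the orbifold base is not pseudo-effective.
\item[2.] For every ample line bundle $A$ on $X$ and all $m\gg0$,
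$$H^0(Y,\otimes^m\cE\otimes\pi^*A)=0.$$
\item[2$'$.] For every ample $A$, all $m\gg0$ and all $p>0$,
$$H^0(Y,\Sym^m(\wedge^p\cE)\otimes\pi^*A)=0.$$
\item[3.] For every ample $A$ and all $m\gg0$,
$$H^0(X,[\otimes^m]\Omega^1(X,D)\otimes A)=0.$$
\item[3$'$.] For every ample $A$, all $m\gg0$ and all $p>0$,
$$H^0(X,[\Sym^m\wedge^p]\Omega^1(X,D)\otimes A)=0.$$
\item[4.] There is a movable class $\alpha$ on $X$ with $\mu_{\pi^*\alpha,\min}(\cT)>0$.
\end{enumerate}
When they hold, $\alpha$ can be taken in the interior of the movable cone.
\end{theorem}

Pairs with these properties are called \emph{slope rationally connected}. The difficult implication is $1\Rightarrow4$.

Let $\Omega(X)$ be the $\bC(X)$-vector space of rational $1$-forms on $X$. A subspace $W\subset\Omega(X)$ generates a saturated subsheaf of $\cE$, whose first Chern class is the pull-back of a class $\delta(W)\in N^1(X)$. We say that $W$ is \emph{defined over} the base $Z$ of a fibration if it has a basis of forms pulled back from $Z$.

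\begin{definition}
A \emph{pseudo-effective family} on $(X,D)$ is a finite nonempty list of nonzero subspaces $W_i\subset\Omega(X)$ and real numbers $\lambda_i>0$ such that $\sum\lambda_i\,\delta(W_i)$ is pseudo-effective.
\end{definition}

A separation argument shows that Property 4 holds, with an interior class, when there is no such family (Proposition \ref{psep}). The implication $1\Rightarrow 4$ then follows from the next statement, which identifies a fibration violating Property 1.

\begin{theorem}\label{tfield}
Let $(W_i,\lambda_i)$ be a pseudo-effective family on $(X,D)$. Among the fibrations $X\dashrightarrow Z$ such that all the $W_i$ are defined over $Z$, choose one with $\dim Z$ minimal. Then $\dim Z>0$, and $K_Z+D_Z$ is pseudo-effective on every neat model.
\end{theorem}

The proof has two steps. A pseudo-effective family defined over $Z$ is pseudo-effective on the orbifold base (Proposition \ref{pdesc}). On a pair whose canonical class is not pseudo-effective, every pseudo-effective family is defined over a base of smaller dimension (Proposition \ref{pfib}).

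\medskip

The proof in \cite{Ca16}, the only earlier one that we know, constructs $\alpha$ by induction on the dimension. It adds a large multiple of a class on the fibres of a fibration to a lift of a class on the base. This requires a study of relative movable cones, lifts with prescribed intersection numbers, a comparison of Harder--Narasimhan filtrations on different covers and models, and a slope criterion on resolved fibre products of covers. It also uses the composition of orbifold bases and the openness of stability. None of these is needed here, because only divisors are transferred between a pair and its base.

We keep from \cite{Ca16} the easy implications, the local computation in Lemma \ref{llocal}, and the idea of choosing a fibration with the smallest possible fibres on which $K_X+D$ is not pseudo-effective. We reprove what we use of these. Like \cite{Ca16}, we rely on slope theory for movable classes, on the algebraicity of foliations of positive slope, and on the pseudo-effectivity of relative canonical bundles. These earlier results are stated in \S\ref{squoted}. For $D=0$, criteria in terms of pseudo-effective subsheaves, and of line bundles with real weights on the flag bundle, appear in \cite{CDP}, where they are proved with rational curves. For recent work on connecting points by orbifold rational curves, which plays no role here, see \cite{LT} and \cite{CT}.

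\section{Orbifold morphisms and differential forms}\label{sorb}

\subsection{Definitions}\label{sdef}

All manifolds are complex, connected and projective. A \emph{fibration} $f:X\dashrightarrow Z$ is a dominant rational map of manifolds such that $\bC(Z)$ is algebraically closed in $\bC(X)$. Birational maps and constant maps are allowed. We call $f$ \emph{regular} if it is a morphism. A prime divisor of $X$ is \emph{horizontal} if it dominates $Z$, and \emph{vertical} otherwise.

A \emph{smooth orbifold pair} $(X,D)$ is a manifold with a divisor $D=\sum c_FF$ of simple normal crossing support, where $c_F\in[0,1]\cap\bQ$. For every prime divisor $F$ we put $a_F:=1-c_F$. This is the inverse of the orbifold multiplicity of $F$.

Let $(X,D)$ and $(Z,D_Z)$ be smooth pairs, and $f:X\to Z$ a regular fibration. For prime divisors $F\subset X$ and $E\subset Z$, let $t_{F,E}$ be the coefficient of $F$ in $f^*E$. We call $f$ an \emph{orbifold fibration} if
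\begin{align}
a_F&\leq t_{F,E}\,a_E&&\text{whenever }t_{F,E}>0,\label{emor}\\
a_E&=\max_{f(F)=E}a_F/t_{F,E}&&\text{for every }E.\label{ebase}
\end{align}
In Campana's terminology, \eqref{emor} says that $f$ is an orbifold morphism, and \eqref{ebase} that $(Z,D_Z)$ is its orbifold base.

A birational orbifold fibration $g:(X',D')\to(X,D)$ is an \emph{orbifold modification}. Examples are the \emph{log modifications}, for which $D'$ is the strict transform of $D$ plus the reduced exceptional divisor. Log modifications are stable under composition, and every fibration becomes regular on one of them.

A \emph{neat model} of a fibration consists of an orbifold modification and an orbifold fibration
$$(X,D)\xleftarrow{\ g\ }(X',D')\xrightarrow{\ f\ }(Z,D_Z),$$
with $f$ birationally equivalent to the given map. It is subject to further conditions on the singular fibres and exceptional divisors of $f$, which we shall not use. Neat models exist by flattening and resolution of singularities \cite[Proposition 3.10]{Ca07}.

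\subsection{The divisor of a form}

Local coordinates $x_1,\dots,x_n$ are \emph{adapted} to $D$ if $\Supp D$ lies in the union of the coordinate hyperplanes. Let $c_j=1-a_j$ be the coefficient of $\{x_j=0\}$ in $D$. The multivalued forms
$$e_j:=x_j^{-c_j}dx_j=x_j^{a_j}\,dx_j/x_j$$
are the associated \emph{orbifold coframe}. A Kawamata cover $\pi:Y\to X$ is a finite Galois cover, with $Y$ smooth, on which the $x_j^{c_j}$ are locally single valued. The $e_j$ are then a local basis of $\cE$, and the $x_j^{c_j}\partial/\partial x_j$ are a local basis of $\cT\subset\pi^*TX$.

The integral part $[\otimes^m]\Omega^1(X,D)$ is the sheaf of rational tensors on $X$ which lift to regular sections of $\otimes^m\cE$. It is locally generated by the tensors $dx_{j_1}\otimes\dots\otimes dx_{j_m}/\prod_jx_j^{\lfloor m_jc_j\rfloor}$, where $m_j$ is the number of indices equal to $j$. The sheaf $[\Sym^m\wedge^p]\Omega^1(X,D)$ is defined in the same way.

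A nonzero rational $p$-form $\omega$ on $X$ gives a rational section of $\wedge^p\cE$. The divisor of zeros and poles of this section is $G$-invariant, so it is the pull-back of a $\bQ$-divisor $\dv_D(\omega)$ on $X$. If $\omega=\sum h_Ie_I$ near a general point of $F$, then
\begin{equation}\label{eord}
\ord_F\dv_D(\omega)=\min_I\ord_Fh_I .
\end{equation}
Thus $\dv_D(\omega)$ does not depend on $\pi$, and $b\dv_D(\omega)$ is integral whenever $bD$ is integral. Multiplying $\omega$ by a rational function adds a principal divisor.

For a nonzero subspace $W\subset\Omega(X)$, let $\delta(W)\in N^1(X)$ be the class of $\dv_D(\omega)$, where $\omega$ generates $\det W$. Put $\delta(0)=0$. We have $\delta(\Omega(X))=K_X+D$. The saturated subsheaf $\cW\subset\cE$ generated by $W$ is a subbundle in codimension one, so
$$c_1(\cW)=\pi^*\delta(W).$$
By Galois descent for vector spaces, every $G$-invariant saturated subsheaf of $\cE$ arises in this way.

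If $f:X\dashrightarrow Z$ is a fibration and $W\subset\Omega(Z)$, we write $f^*W$ for the $\bC(X)$-span of the pull-backs of the forms in $W$. These are the subspaces defined over $Z$.

\subsection{Descent to the orbifold base}

The first lemma is a version for divisors of the computation in \cite[\S2]{Ca16}.

\begin{lemma}\label{llocal}
Let $f:(X,D)\to(Z,D_Z)$ be an orbifold fibration, and $\omega$ a nonzero rational form on $Z$. Then
$$P_\omega:=\dv_D(f^*\omega)-f^*\dv_{D_Z}(\omega)$$
is effective. A prime divisor $F$ does not occur in $P_\omega$ if it is horizontal, or if $E=f(F)$ is a divisor and $a_F=t_{F,E}\,a_E$.
\end{lemma}

\begin{proof}
Let $x$ be a general point of a prime divisor $F$. Take adapted coordinates centred at $x$ with $F=\{x_1=0\}$, and adapted coordinates $z_1,\dots,z_q$ centred at $f(x)$, with coframe $e'_j$.

If $\{z_j=0\}$ is not a component of $D_Z$, then $f^*e'_j=f^*dz_j$ is holomorphic. If it is a component $E$, then $f^*z_j=x_1^tu$ with $t=t_{F,E}>0$ and $u$ a unit, because $x$ is general. In this case
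$$f^*e'_j=x_1^{ta_E}u^{a_E}\Big(t\,\frac{dx_1}{x_1}+\frac{du}{u}\Big),\qquad ta_E\geq a_F.$$
So in both cases $f^*e'_j$ has bounded coefficients in the coframe $(e_k)$. Write $\omega=s\sum h_Ie'_I$, where $s$ is a multivalued local equation of $\dv_{D_Z}(\omega)$. The $h_I$ are bounded, since they are holomorphic on a Kawamata cover of $Z$. Hence $f^*\omega/f^*s$ has bounded coefficients, and $\ord_FP_\omega\geq0$.

In the two special cases of the statement, we can choose the coordinates so that $f$ is given by $(x_2,\dots,x_{q+1})$, respectively by $(x_1^t,x_2,\dots,x_q)$. The $f^*e'_j$ are then nonzero constant multiples of distinct $e_k$. Moreover $f(x)$ is a general point of $Z$, respectively of $E$, so some $h_I$ does not vanish there. By \eqref{eord}, $\ord_FP_\omega=0$.
\end{proof}

The second lemma is a standard property of divisors partially supported on the fibres; compare \cite[Lemma 1.22]{Ca04} and \cite[III.5]{Nak}. To prove it, recall that an $\bR$-divisor $B$ is pseudo-effective if and only if its class contains a closed positive current (\cite{De}, \cite{BDPP}). Equivalently, there is an integrable function $u$ such that $u+\log|s_B|$ is plurisubharmonic for every local multivalued equation $s_B$ of $B$.

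\begin{lemma}\label{lpsh}
Let $f:X\to Z$ be a regular fibration, $L$ an $\bR$-divisor on $Z$, and $P$ a vertical $\bR$-divisor on $X$. Assume that every prime divisor $E\subset Z$ is the image of a prime divisor $F\not\subset\Supp P$. If $f^*L+P$ is pseudo-effective, so is $L$.
\end{lemma}

\begin{proof}
Take $u$ as above for $B=f^*L+P$. Let $Z^\circ$ be the complement of a divisor containing $\Supp L$, $f(\Supp P)$ and the critical values of $f$. Over $Z^\circ$ the function $u$ is plurisubharmonic, hence constant on the fibres, which are compact and connected. So $u=v\circ f$ there, with $v$ plurisubharmonic on $Z^\circ$.

Let $E$ be a component of $Z\setminus Z^\circ$, let $F$ be as in the statement, and let $x\in F$ be general. Since $x\notin\Supp P$, the function
$$(v+\log|s_L|)\circ f=u+\log|f^*s_L|$$
is bounded above near $x$. The map $f$ is open near $x$, where it has the form $(x_1^t,x_2,\dots,x_q)$. Thus $v+\log|s_L|$ is bounded above near the general point $f(x)$ of $E$. It therefore extends plurisubharmonically outside a subset of codimension two in $Z$, and hence everywhere. So $L$ is pseudo-effective.
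\end{proof}

\begin{proposition}\label{pdesc}
Let $f:(X,D)\to(Z,D_Z)$ be an orbifold fibration, for instance an orbifold modification. Then $(W_i,\lambda_i)$ is a pseudo-effective family on $(Z,D_Z)$ if and only if $(f^*W_i,\lambda_i)$ is one on $(X,D)$.
\end{proposition}

\begin{proof}
Let $\omega_i$ generate $\det W_i$. Put $L=\sum\lambda_i\dv_{D_Z}(\omega_i)$ and $P=\sum\lambda_iP_{\omega_i}$, so that $\sum\lambda_i\dv_D(f^*\omega_i)=f^*L+P$. By Lemma \ref{llocal}, $P$ is effective, which gives one implication. By the same lemma, $P$ is vertical and does not contain any divisor $F$ realising the maximum in \eqref{ebase}. Lemma \ref{lpsh} gives the converse.
\end{proof}

\section{Foliations of positive slope}

\subsection{Results used}\label{squoted}

A class $\alpha\in N_1(X)$ is \emph{movable} if it is nonnegative on effective divisors; by \cite{BDPP}, this agrees with the definition by covering families of curves. The movable cone is dual to the pseudo-effective cone. The \emph{degree} of a torsion-free sheaf $\cG$ is $\alpha\cdot c_1(\cG)$, and its \emph{slope} is its degree divided by its rank. On $Y$ we always use the $G$-invariant movable class $\pi^*\alpha$, and we omit it from the notation.

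We use the following facts from \cite{CPe} and \cite{GKP}; see also \cite[\S2]{CP19}. A torsion-free sheaf has a unique Harder--Narasimhan filtration. Its extreme slopes are $\mu_{\max}$, the largest slope of a subsheaf, and $\mu_{\min}$, the smallest slope of a torsion-free quotient. We have $\mu_{\max}(\cG^*)=-\mu_{\min}(\cG)$. There is no nonzero map $\cG\to\cG'$ if $\mu_{\min}(\cG)>\mu_{\max}(\cG')$. Both $\mu_{\max}$ and $\mu_{\min}$ are additive under reflexive tensor products.

A \emph{foliation} is a saturated subsheaf $\cF\subset TX$ closed under the Lie bracket, and $K_\cF:=-c_1(\cF)$. The following criterion extends those of \cite{BM} and \cite{Bo} to movable classes.

\begin{theorem}[{\cite[Theorem 1.1]{CP19}}]\label{talg}
If $\cF\subset TX$ is a foliation and $\mu_{\alpha,\min}(\cF)>0$ for a movable class $\alpha$, then $\cF=\Ker(df)$ for a fibration $f:X\dashrightarrow Z$.
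\end{theorem}

The next statement is a consequence of the weak positivity of direct images. A \emph{smooth fibre} is a fibre over a regular value, and $D^{\rm hor}$ is the horizontal part of $D$.

\begin{theorem}[{\cite[Theorem 2.11]{CP15}, \cite[Proposition 4.1]{Dr}}]\label{twp}
Let $(X,D)$ be a smooth pair, $f:X\to Z$ a regular fibration, and $\cF=\Ker(df)$. If $K_X+D$ is pseudo-effective on the smooth fibres of $f$, then $K_\cF+D^{\rm hor}$ is pseudo-effective.
\end{theorem}

In \cite{Dr} the general fibre is assumed to have nonnegative log Kodaira dimension. To obtain the form above, apply that result to the boundary $D^{\rm hor}+\varepsilon H$, with $H$ a general very ample divisor, and let $\varepsilon\to0$.

\subsection{The positive part of the orbifold tangent bundle}

We call a fibration of $X$ \emph{negative} if, on some log modification $(X',D')$ of $(X,D)$, it is regular and $K_{X'}+D'$ is not pseudo-effective on one of its smooth fibres. The next lemma is essentially a case of \cite[Theorem 1.4]{CP19}. We include its derivation from the two theorems above.

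\begin{lemma}\label{lpos}
Let $\alpha$ be a movable class with $\alpha\cdot(K_X+D)<0$. Let $\cV\subset\cT$ be the part of the Harder--Narasimhan filtration with positive slopes. Then $\cV\neq0$, and $\cV=\cT\cap\pi^*\Ker(d\varphi)$ for a negative fibration $\varphi$.
\end{lemma}

\begin{proof}
The bundle $\cT$ has positive degree, so $\cV\neq0$. By uniqueness $\cV$ is $G$-invariant, so $\cV=\cT\cap\pi^*\cF$ for a saturated subsheaf $\cF\subset TX$. Over a general point of a prime divisor $F$ there are two possibilities.
\begin{enumerate}
\item[(a)] $\cF$ is tangent to $F$. Vector fields tangent to $F$ lift to sections of $\cT$. So $\cV=\pi^*\cF$, and brackets of sections of $\cF$ lift to sections of $\cT$.
\item[(b)] $\cF$ is transverse to $F$. Then $\cT+\pi^*\cF=\pi^*TX$. Therefore $\cT/\cV=\pi^*(TX/\cF)$ and $\pi^*\cF/\cV\cong\pi^*TX/\cT$.
\end{enumerate}
In both cases, the pull-back of the $\cO_X$-linear bracket map $\wedge^2\cF\to TX/\cF$ sends $\wedge^2\cV$ into $\cT/\cV$. We obtain a morphism $\wedge^2\cV\to(\cT/\cV)^{**}$. It vanishes because $2\mu_{\min}(\cV)>0\geq\mu_{\max}(\cT/\cV)$. Hence $\cF$ is a foliation.

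The pull-back of a torsion-free quotient of $\cF$ contains a quotient of $\cV$ of the same rank, so $\mu_{\alpha,\min}(\cF)>0$. By Theorem \ref{talg}, $\cF=\Ker(d\varphi)$ for a fibration $\varphi$.

By (a) and (b), $c_1(\cV)=-\pi^*(K_\cF+D^{\rm tr})$, where $D^{\rm tr}$ is the part of $D$ transverse to $\cF$. Horizontal divisors are transverse, so $\alpha\cdot(K_\cF+D^{\rm hor})<0$. Let $(X',D')$ be a log modification on which $\varphi$ is regular, and $\cF'$ the induced foliation. The direct image of $K_{\cF'}+D'^{\rm hor}$ on $X$ is $K_\cF+D^{\rm hor}$, so $K_{\cF'}+D'^{\rm hor}$ is not pseudo-effective. By Theorem \ref{twp}, $\varphi$ is negative.
\end{proof}

\subsection{Reduction to a smaller base}

\begin{proposition}\label{pfib}
Assume that $K_X+D$ is not pseudo-effective. Then there is a fibration $f:X\dashrightarrow Z$ with $\dim Z<n$ such that all the subspaces in any pseudo-effective family are defined over $Z$.
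\end{proposition}

\begin{proof}
The constant map is negative. Choose a negative fibration $f$ with $q:=\dim Z$ maximal, and replace $(X,D)$ by the log modification in the definition of negativity. This preserves the maximality of $q$, and it preserves pseudo-effective families by Proposition \ref{pdesc}. Now $f$ is regular, and $K_X+D$ is not pseudo-effective on a smooth fibre $X_z$. In particular $q<n$.

Choose a movable class $\beta$ on $X_z$ with $\beta\cdot(K_X+D)<0$. Let $\alpha\in N_1(X)$ be the image of $\beta+\varepsilon(H|_{X_z})^{n-q-1}$, where $H$ is ample and $\varepsilon>0$ is small. For a prime divisor $F$, the bundle $\cO_X(F)$ has a nonzero section on the general fibre, hence on $X_z$ by semicontinuity. If $F$ is vertical, so does $\cO_X(-F)$. It follows that
\begin{equation}\label{ealpha}
\alpha\cdot F=0\ \text{ for $F$ vertical},\qquad\alpha\cdot F>0\ \text{ for $F$ horizontal}.
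\end{equation}
So $\alpha$ is movable, and $\alpha\cdot(K_X+D)<0$. We claim that for every subspace $W\subset\Omega(X)$,
\begin{equation}\label{eclaim}
\alpha\cdot\delta(W)\leq0,\quad\text{with equality only if $W$ is defined over $Z$.}
\end{equation}
This proves the proposition, since a pseudo-effective family satisfies $\sum\lambda_i\,\alpha\cdot\delta(W_i)\geq0$.

\smallskip

\emph{Step 1: the case $0\neq W\subset N:=f^*\Omega(Z)$.} Let $z_1,\dots,z_q$ be a transcendence basis of $\bC(Z)$, so that the $dz_j$ are a basis of $N$. Take the reduced echelon basis of $W$ with respect to the $dz_j$, and let $\omega=\sum h_Idz_I$ be its exterior product. One of the $h_I$ equals $1$, and every nonzero entry of the echelon basis is equal to some $\pm h_I$.

At a general point of a horizontal divisor $F$, the $dz_j$ are part of an orbifold coframe, because $F\to Z$ is a submersion there. By \eqref{eord},
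$$\ord_F\dv_D(\omega)=\min_I\ord_Fh_I\leq0.$$
By \eqref{ealpha}, $\alpha\cdot\delta(W)\leq0$, with equality exactly when no $h_I$ has a horizontal pole. In that case the $h_I$ are constant on the general fibre, so they belong to $\bC(Z)$, and $W$ is defined over $Z$. The same computation shows that the line spanned by each $dz_j$ has degree zero.

\smallskip

\emph{Step 2: the relative tangent sheaf is positive.} Let $\cV$ and $\varphi$ be given by Lemma \ref{lpos} for this class $\alpha$, and let $r:\cE\to\cV^*$ be the restriction map. Since $\mu_{\max}(\cV^*)<0$, the map $r$ kills every rank-one subsheaf of degree zero. In particular it kills the $dz_j$, so $\Ker(d\varphi)\subset\Ker(df)$. As $\varphi$ is negative and $q$ is maximal, this inclusion is an equality. Hence $\Ker r$ is the saturated subsheaf $\cN$ generated by $N$.

\smallskip

\emph{Step 3: the general case.} Consider the exact sequence
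$$0\to\cW\cap\cN\to\cW\to r(\cW)\to0.$$
The first term is the saturated subsheaf generated by $W\cap N$, so its degree is at most $0$ by Step 1. The last term is a subsheaf of $\cV^*$, so its degree is negative unless it is zero. Thus $\alpha\cdot\delta(W)\leq0$. Equality forces $W\subset N$, and then $W$ is defined over $Z$ by Step 1. This proves \eqref{eclaim}.
\end{proof}

\section{A criterion for the positivity of the minimal slope}

The argument of this section is convex geometry. It uses no special property of the cotangent bundle.

\begin{proposition}\label{psep}
If $(X,D)$ carries no pseudo-effective family, there is a class $\alpha$ in the interior of the movable cone with $\mu_{\pi^*\alpha,\min}(\cT)>0$.
\end{proposition}

\begin{proof}
Choose an ample $H$ on $X$ such that $\cT\otimes\pi^*H$ is globally generated. Then $\cE$ embeds in a direct sum of copies of $\pi^*H$. If $\dim W=p>0$, it follows that $\det\cW$ maps nontrivially to $\pi^*H^{\otimes p}$. Hence $nH-\delta(W)$ is pseudo-effective for every $W$.

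By hypothesis, $\delta(W)\neq0$ when $W\neq0$. Fix a norm on $N^1(X)$, and put
$$\Sigma:=\Big\{-\frac{\delta(W)}{\|\delta(W)\|}:W\neq0\Big\}\cup\{B:B\text{ pseudo-effective},\ \|B\|=1\}.$$
This set is compact. Indeed, the classes $\delta(W)$ lie in a lattice. So any sequence $\delta(W_j)$ has a subsequence which is constant or whose norm tends to infinity. In the second case, every limit point of $-\delta(W_j)/\|\delta(W_j)\|$ is also a limit point of the pseudo-effective classes $(nH-\delta(W_j))/\|\delta(W_j)\|$.

The convex hull of $\Sigma$ is therefore compact. It does not contain $0$: a vanishing convex combination involving some $-\delta(W)$ would give a pseudo-effective family, and one involving none would give a line in the pseudo-effective cone. So some linear form $\alpha\in N_1(X)$ is strictly positive on $\Sigma$.

Since $\alpha$ is positive on all nonzero pseudo-effective classes, it is interior to the movable cone. The maximal destabilising subsheaf of $\cE$ is saturated and $G$-invariant, so it is generated by some $W\neq0$. As $\alpha\cdot\delta(W)<0$, we get $\mu_{\min}(\cT)=-\mu_{\max}(\cE)>0$.
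\end{proof}

\section{Proof of Theorems \ref{tfield} and \ref{tmain}}

\begin{proof}[Proof of Theorem \ref{tfield}]
All the $W_i$ are defined over $X$ itself, so a fibration of the required kind exists. Its base is not a point, because the $W_i$ are nonzero. Take any neat model
$$(X,D)\xleftarrow{\ g\ }(X',D')\xrightarrow{\ f\ }(Z,D_Z),$$
and write $g^*W_i=f^*W'_i$ with $W'_i\subset\Omega(Z)$. By Proposition \ref{pdesc}, applied to $g$ and then to $f$, the family $(W'_i,\lambda_i)$ is pseudo-effective on $(Z,D_Z)$.

Suppose that $K_Z+D_Z$ is not pseudo-effective. Proposition \ref{pfib}, applied to $(Z,D_Z)$, gives a fibration $Z\dashrightarrow Z_1$ with $\dim Z_1<\dim Z$ such that all the $W'_i$ are defined over $Z_1$. Then so are the $W_i$, which contradicts the minimality of $\dim Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
We go from Property 1 to 4, then to 2, then through 2$'$ or 3 to 3$'$, and back to 1.

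\medskip

$\bullet$ $1\Rightarrow4$. By Theorem \ref{tfield}, $(X,D)$ carries no pseudo-effective family. Proposition \ref{psep} gives Property 4, with $\alpha$ interior to the movable cone.

\medskip

$\bullet$ $4\Rightarrow2$. We have
$$\mu_{\max}(\otimes^m\cE\otimes\pi^*A)=-m\,\mu_{\min}(\cT)+\pi^*\alpha\cdot\pi^*A.$$
This is negative for $m\gg0$, and the bundle then has no nonzero section.

\medskip

$\bullet$ $2\Rightarrow2'\Rightarrow3'$ and $2\Rightarrow3\Rightarrow3'$. The bundle $\Sym^m(\wedge^p\cE)$ embeds in $\otimes^{mp}\cE$, and the same holds for their integral parts. Sections of an integral part lift to sections on $Y$. These two remarks give the four implications.

\medskip

$\bullet$ $3'\Rightarrow1$. Suppose that $K_Z+D_Z$ is pseudo-effective on a neat model $(g,f)$ of some fibration, with $q:=\dim Z>0$. Then $(\Omega(Z),1)$ is a pseudo-effective family on $(Z,D_Z)$. Let $\omega$ be the pull-back to $X$ of a nonzero rational $q$-form on $Z$. By Proposition \ref{pdesc}, applied to $f$ and then to $g$, the divisor $B:=\dv_D(\omega)$ is pseudo-effective. Whenever $m>0$ and $mB$ is integral, the map $h\mapsto h\,\omega^m$ is an injection
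$$\cO_X(mB)\hookrightarrow[\Sym^m\wedge^q]\Omega^1(X,D).$$

There is an ample line bundle $A$ such that $H^0(X,L+A)\neq0$ for every pseudo-effective line bundle $L$. Indeed, take $A=K_X+(n+2)H$ with $H$ very ample. Since $L+H$ is big, Nadel vanishing and Castelnuovo--Mumford regularity show that $\cO_X(L+A)\otimes\mathcal J(\|L+H\|)$ is globally generated (see \cite[\S11.2]{La}). Taking $L=mB$ with $m$ large and divisible contradicts Property 3$'$.
\end{proof}

\begin{remark}
The proof shows that Properties 1--4 are also equivalent to the condition that $\delta(W)$ is not pseudo-effective for any single $W\neq0$. This condition follows from the absence of pseudo-effective families, and it implies Property 1 by Proposition \ref{pdesc}.

For a general vector bundle, the corresponding condition is weaker than the absence of pseudo-effective families. On $\bP^1\times\bP^1$, no nonzero subsheaf of $\cO(1,-1)\oplus\cO(-2,2)$ has pseudo-effective determinant, although $2\,(1,-1)+(-2,2)=0$. This is why Proposition \ref{psep} has to allow combinations of determinants.
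\end{remark}

\begin{thebibliography}{BDPP}

\bibitem[BM]{BM} F. Bogomolov, M. McQuillan, \emph{Rational curves on foliated varieties}, in: Foliation theory in algebraic geometry, Springer, 2016, 21--51.

\bibitem[Bo]{Bo} J.-B. Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

\bibitem[BDPP]{BDPP} S. Boucksom, J.-P. Demailly, M. P\u aun, T. Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013), 201--248.

\bibitem[Ca04]{Ca04} F. Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier 54 (2004), 499--630.

\bibitem[Ca11]{Ca07} F. Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu 10 (2011), 809--934.

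\bibitem[Ca16]{Ca16} F. Campana, \emph{Orbifold slope-rational connectedness}, arXiv:1607.07829.

\bibitem[CDP]{CDP} F. Campana, J.-P. Demailly, T. Peternell, \emph{Rationally connected manifolds and semipositivity of the Ricci curvature}, in: Recent advances in algebraic geometry, Cambridge Univ. Press, 2015, 71--91.

\bibitem[CP15]{CP15} F. Campana, M. P\u aun, \emph{Orbifold generic semi-positivity: an application to families of canonically polarized manifolds}, Ann. Inst. Fourier 65 (2015), 835--861.

\bibitem[CP19]{CP19} F. Campana, M. P\u aun, \emph{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES 129 (2019), 1--49.

\bibitem[CPe]{CPe} F. Campana, T. Peternell, \emph{Geometric stability of the cotangent bundle and the universal cover of a projective manifold}, with an appendix by M. Toma, Bull. Soc. Math. France 139 (2011), 41--74.

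\bibitem[CT]{CT} J.-C. Chen, H.-H. Tseng, \emph{Rational curves on Campana orbifolds}, arXiv:2611.15191.

\bibitem[De]{De} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Lecture Notes in Math. 1507, Springer, 1992, 87--104.

\bibitem[Dr]{Dr} S. Druel, \emph{On foliations with nef anti-canonical bundle}, Trans. Amer. Math. Soc. 369 (2017), 7765--7787; arXiv:1507.01348.

\bibitem[GHS]{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[GKP]{GKP} D. Greb, S. Kebekus, T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.

\bibitem[La]{La} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem[LT]{LT} B. Lehmann, S. Tanimoto, \emph{Fano orbifolds admit free Campana curves}, arXiv:2609.37513.

\bibitem[Na]{Nak} N. Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, 2004.

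\end{thebibliography}

\end{document}
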